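\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\head}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{On the Chance that One Random Sample Dominates Another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $n$ red and $n$ blue points be chosen at random in $[0,1]^d$. The blue sample
dominates the red one if the points can be paired so that each blue point lies above its red
partner in every coordinate. For $d=1$ this is the ballot problem, and the probability is
$1/(n+1)$. We find the logarithmic asymptotics in all other dimensions. For $d=2$ the
probability is $\exp(-\Theta(\log^{7/2}n))$, and its logarithm is asymptotic to an explicit
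integral of the mean number of unmatched points. For $d\ge3$ it is
$\exp(-(\gamma_d+o(1))n^{1-2/d})$ with $0<\gamma_d<\infty$.
\end{abstract}

\head{Introduction}

Order $\R^d$ coordinatewise, and drop $n$ red and $n$ blue points independently and uniformly
into $K=[0,1]^d$. An \emph{upward matching} is a set of disjoint pairs $(x,y)$ with $x$ red,
$y$ blue and $x\le y$. Let $P_n$ be the probability that some upward matching is perfect.
For example, $P_1=2^{-d}$ and $P_2=2\cdot4^{-d}-6^{-d}$. For $d=1$ the ballot theorem gives
$P_n=1/(n+1)$.

Hall's theorem supplies a criterion of ballot type in every dimension. A set $D$ is a
\emph{down-set} if $x\le y\in D$ implies $x\in D$. Write $W(A)$ for the number of red points
in $A$ minus the number of blue points in $A$, and define the \emph{deficiency}
\[
G(A)=\max_{D\text{ down-set}}\bigl(-W(D\cap A)\bigr),\qquad G=G(K).
\]
A maximum upward matching leaves exactly $G$ blue points unmatched. Hence a perfect matching
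exists if and only if no down-set has a blue majority, that is, if and only if the blue
empirical distribution stochastically dominates the red one. It is not enough to test
rectangles. Take red points $(1,1),(3,3)$ and blue points $(2,4),(4,2)$. No southwest
rectangle has a blue majority, but the union of the two rectangles below the blue points does.

The typical size of $G$ is well understood. Let $U(\lambda)$ be the mean of $G$ when the two
colors form independent Poisson processes of intensity $\lambda$ in $K$. As $\lambda\to\infty$,
\begin{equation}\label{known}
U(\lambda)=\Theta(\lambda^{1/2}\log^{3/4}\lambda)\quad(d=2),\qquad
U(\lambda)=\Theta(\lambda^{1-1/d})\quad(d\ge3).
\end{equation}
The case $d\ge3$ is due to Karp, Luby and Marchetti-Spaccamela \cite{KLM}, who introduced these
matchings to study bin packing. For $d=2$ the lower bound is due to Shor \cite{Sh}, and the
upper bound to Leighton and Shor \cite{LS} and to Rhee and Talagrand \cite{RT}. (These results
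are stated for a fixed number of points; averaging gives the Poisson form.)

Our subject is the extreme event $G=0$. We have not found its probability treated in print for
$d\ge2$, and the bounds that follow at once from known results are far apart. From
(\ref{known}) and the bounded differences inequality \cite{McD} one gets
$P_n\le\exp(-cU(n)^2/n)$, which in the plane is $\exp(-c\log^{3/2}n)$. In the other direction,
matching two groups of points separately gives
\begin{equation}\label{super}
P_{n+m}\ge P_nP_m,
\end{equation}
and so $P_n\ge2^{-dn}$. In the plane neither exponent has the right order.

\begin{Thm}\label{plane}
Let $d=2$. As $n\to\infty$,
\[
\log\frac1{P_n}\sim\frac18\,\Phi(n),\qquad
\Phi(n):=\int_1^n\Bigl(\frac{U(x)}x\Bigr)^2\log\frac nx\,dx.
\]
Consequently there are constants $c_1,c_2>0$ such that, for all $n\ge2$,
\[
\exp(-c_1\log^{7/2}n)\le P_n\le\exp(-c_2\log^{7/2}n).
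\]
\end{Thm}

\noindent The second assertion follows from the first and (\ref{known}). The exponent arises as
$2+3/2$. The southwest and northeast corners split into about $\log^2n$ cells of different
shapes, and each cell costs about $\log^{3/2}n$. We do not need a limiting constant in
(\ref{known}). If $U(\lambda)\sim c\lambda^{1/2}\log^{3/4}\lambda$, the theorem reads
$\log(1/P_n)\sim(c^2/70)\log^{7/2}n$.

In higher dimensions the cost is spread over the whole cube.

\begin{Thm}\label{space}
For each $d\ge3$ there is a constant $\gamma_d\in(0,\infty)$ such that
\[
\log\frac1{P_n}\sim\gamma_d\,n^{1-2/d}.
\]
\end{Thm}

\noindent The constant is given by the variational formula (\ref{gamma}). We do not know its
numerical value.

We close with the nearest earlier work. Dominance tested on rectangles alone is the criterion
for the Bruhat order on permutations. Hammett and Pittel \cite{HP} bounded the probability of
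comparability in that order by keeping only ballot conditions that lie in disjoint corners, a
technique we use for the upper bound in Theorem \ref{plane}. Christo and Michelen \cite{CM}
have shown that this probability is $\exp(-\Theta(\log^2n))$. The same count of scales occurs
for the Brownian sheet \cite{CKS}. Elvey Price and Park \cite{EP} study another rare event for
the coordinatewise order, namely that the sample is an antichain. Our Lemma \ref{slow} adapts
arguments for longest increasing subsequences from \cite{Ha,DZ}. Lemma \ref{energy} follows
the usual scheme for constructing a surface tension, as in \cite{Ke,CKP}.

\head{The Poisson model, preliminaries.}

In the \emph{Poisson model} the two colors are independent Poisson processes of the same
constant intensity. Let $P_n^*$ be the probability of a perfect matching in $K$ at intensity
$n$. Each color has exactly $n$ points with probability of order $n^{-1/2}$, so
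\begin{equation}\label{depois}
P_n=O(n)\,P_n^*.
\end{equation}

A \emph{box} always has sides parallel to the axes. By scaling, a box $C$ with $\lambda$
expected points of each color has $EG(C)=U(\lambda)$. If $A\subseteq A'$, then
$EG(A)\le EG(A')$. Indeed, a down-set that is optimal for $A$ can be used for $A'$, and the
points of $A'\setminus A$ contribute zero on average. In particular $U$ is nondecreasing.

In a grid of boxes indexed by integer vectors, the \emph{level} of a box is the sum of its
indices. Points in different boxes of the same level are incomparable. Let $D$ be the union of
all levels below a given one. We may enlarge $D$ by any down-set of each box on the given
level, and so
\begin{equation}\label{level}
G\ge\sum_{C\text{ on the level}}G(C)-W(D).
\end{equation}

\begin{Lem}\label{conc}
Let $F$ be a function of a Poisson process with $\mu$ expected points. Suppose that adding a
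point changes $F$ by at most $\beta$. Then
\[
\log Ee^{F-EF}\le\mu\psi(\beta),\qquad\psi(x):=e^x-1-x,
\]
and $\operatorname{Var}F\le\mu\beta^2$.
\end{Lem}

\begin{proof}
This is standard. Write the process as a union of $j$ independent, identically distributed
processes with $N_1,\dots,N_j$ points, and reveal them in turn. The martingale differences of
$F$ satisfy $|\Delta_i|\le\beta(N_i+\mu/j)$. Since $\psi(x)\le\psi(|x|)$, the conditional mean
of $e^{\Delta_i}$ is at most
\[
1+E\psi\bigl(\beta(N_i+\mu/j)\bigr)=1+\mu\psi(\beta)/j+O(j^{-2}).
\]
Multiply these bounds and let $j\to\infty$. For the variance, apply the result to $\theta F$
and let $\theta\to0$.
\end{proof}

For lower bounds we will prescribe the numbers of points in certain sets. Put
$\pi(\lambda,r)=e^{-\lambda}\lambda^r/r!$.

\begin{Lem}\label{counts}
Let $C_k\subseteq K$ be finitely many disjoint sets of positive volume. Put
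$\lambda_k=n|C_k|$ and $\lambda_*=n-\sum\lambda_k$. Place $r_k$ red and $b_k$ blue points
independently and uniformly in $C_k$, where $\sum r_k=\sum b_k=m$. If the result has a perfect
matching with probability $p$, then
\[
P_m\ge p\,e^{-2\lambda_*}\prod_k\pi(\lambda_k,r_k)\,\pi(\lambda_k,b_k).
\]
\end{Lem}

\begin{proof}
The right side is the probability, in the Poisson model of intensity $n$, of an event on which
each color has $m$ points and a perfect matching exists. Conditioning on both totals being $m$
can only increase it.
\end{proof}

We call $-\log\pi(\lambda,r)$ the \emph{cost} of the count $r$. By Stirling's formula,
\begin{equation}\label{cost}
-\log\pi(\lambda,r)=\bigl[r\log(r/\lambda)-r+\lambda\bigr]+O(\log(r+2)).
\end{equation}
The bracket is at most $(r-\lambda)^2/\lambda$, and it is $(1+o(1))(r-\lambda)^2/(2\lambda)$
when $r/\lambda\to1$.

Finally we fix a grid. Given $h>0$, put $a=\tanh(h/2)$ and cut $(0,1)$ into consecutive
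intervals $I_i$, $i\in\Z$, of lengths $ae^{-h|i|}$. Products of $d$ such intervals are
\emph{cells}. The cell with index $(i_1,\dots,i_d)$ has
\[
\lambda(|i_1|+\dots+|i_d|),\qquad\text{where }\lambda(k):=na^de^{-hk},
\]
expected points of each color. Throughout, $L=\log n$.

\head{The plane, preliminaries.}

Consider any planar grid indexed by $(i,j)\in\Z^2$. A \emph{diagonal} consists of the cells
with a given value of $i-j$. A \emph{tube} of width $M$ is a union of $M$ consecutive
diagonals.

\begin{Lem}\label{path}
Let a down-set $D$ meet some of the cells but not all, and let $T$ be a tube of width $M$.
There are an integer $s$ and a rectangle $R\subseteq T$, made of at most $(M+1)^2/4$ cells with
levels in $[s-M,s+M]$, such that every cell of $T\setminus R$ is contained in $D$ or disjoint
from $D$. The cells of $T$ with level below $s-M$ are contained in $D$, and those with level
above $s+M$ are disjoint from it.
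\end{Lem}

\begin{proof}
The cells that meet $D$ form a down-set of $\Z^2$, which has a top cell on each diagonal. The
cells below it on that diagonal are contained in $D$. If $(i,j)$ is a top cell, then the top
cell of the next diagonal is $(i+1,j)$ or $(i,j-1)$. So the $M$ top cells in $T$ form a
monotone path. Let $s$ be the level of its first cell and $R$ its bounding rectangle. Then
$R\subseteq T$, and the two sides of $R$, counted in cells, add up to $M+1$.
\end{proof}

Put $\kappa(\lambda)=U(\lambda)/\sqrt\lambda$. By (\ref{known}), $\kappa(\lambda)\to\infty$.

\begin{Lem}\label{slow}
As $\lambda\to\infty$, $\kappa(\theta\lambda)/\kappa(\lambda)\to1$ uniformly for $\theta$ in
compact subsets of $(0,\infty)$.
\end{Lem}

\begin{proof}
Work at unit intensity in $[0,t]^2$. Applying (\ref{level}) to squares of side $s<t$ gives
$U(t^2)\ge\lfloor t/s\rfloor U(s^2)$, so that
\begin{equation}\label{up}
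\kappa(t^2)\ge(1-s/t)\,\kappa(s^2).
\end{equation}
Next fix $M$ and use the square grid of mesh $t/M^2$. The square $[0,t]^2$ is covered by $2M$
tubes of width $M$. By Lemma \ref{path}, its deficiency is at most
\[
\sum_{\text{cells }C\subseteq[0,t]^2}|W(C)|+2M\max_RG(R\cap[0,t]^2).
\]
Here $R$ runs over $O_M(1)$ rectangles of area at most $(\theta_Mt)^2$, where
$\theta_M=(M+1)/(2M^2)$. All the variables involved have variance $O(t^2)$, by Lemma
\ref{conc}. Hence $U(t^2)\le2MU(\theta_M^2t^2)+O_M(t)$. Together with (\ref{up}), this shows
that for every $\theta>\theta_M$,
\[
\kappa(t^2)\le\frac{1+1/M}{1-\theta_M/\theta}\,\kappa(\theta^2t^2)+O_M(1).
\]
Let $t\to\infty$ and then $M\to\infty$. We get
$\limsup\kappa(t^2)/\kappa(\theta^2t^2)\le1$, uniformly on compact sets of $\theta$.
Replacing $(t,\theta)$ by $(\theta t,1/\theta)$ gives the opposite bound.
\end{proof}

We return to the grid with parameter $h$, which stays fixed as $n\to\infty$. Let $N$ be the
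largest integer with $\lambda(N)\ge L$. Then $N=O(L)$ and $\lambda(N)=O(L)$. By Lemma
\ref{slow}, uniformly for $1\le k\le N$,
\begin{equation}\label{ratio}
U(\lambda(k-1))=(e^{h/2}+o(1))\,U(\lambda(k)).
\end{equation}
Also $\Phi(n)=\int_0^Ly\,\kappa(ne^{-y})^2\,dy=\Theta(L^{7/2})$, and the range $y>hN$
contributes $O(L^2)$. Cutting the rest into intervals of length $h$ and using Lemma \ref{slow},
we obtain
\begin{equation}\label{sum}
h^2\sum_{k=1}^Nk\,\kappa(\lambda(k))^2\sim\Phi(n),\qquad
\sum_{k=1}^N\kappa(\lambda(k))^2=O(L^{5/2}).
\end{equation}

\head{Proof of Theorem \ref{plane}, upper bound.}

By (\ref{depois}), it suffices to show that
\[
\log P_n^*\le-(1/8-o(1))\,\Phi(n).
\]

STEP 1. We select conditions in the southwest corner. For $k\ge2$ let $\mathcal C_k$ consist of
the $k-1$ cells with $i,j\le-1$ and $|i|+|j|=k$. Let $D_k$ be the union of the cells in
$\mathcal C_{k+1},\mathcal C_{k+2},\dots$. The corner $\{i,j\le-1\}$ is a down-set of the
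square, so it has deficiency zero if a perfect matching exists. In that case (\ref{level})
gives
\begin{equation}\label{necessary}
W(D_k)-\sum_{C\in\mathcal C_k}G(C)\ge0,\qquad2\le k\le N.
\end{equation}
Call this event $\mathcal E$. Reflection in the center of the square, with the colors
exchanged, gives a second necessary event of the same probability. It depends only on the
northeast corner. Therefore $P_n^*\le P(\mathcal E)^2$.

\medskip
STEP 2. We combine the conditions (\ref{necessary}) into one. Put $\varphi_1=0$ and
\[
\varphi_k=\frac h4\cdot\frac{U(\lambda(k))}{\lambda(k)},\qquad2\le k\le N.
\]
Uniformly in $k$ we have $\varphi_k\to0$ and, by (\ref{ratio}),
\[
\varphi_k-\varphi_{k-1}\ge(1-e^{-h/2}-o(1))\,\varphi_k>0.
\]
Multiply (\ref{necessary}) by $\varphi_k-\varphi_{k-1}$ and sum over $k$. On $\mathcal E$ we
get
\[
X:=\varphi_NW(D_N)+\sum_{k=2}^N\sum_{C\in\mathcal C_k}X_C\ge0,\qquad
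X_C:=\varphi_{k-1}W(C)-(\varphi_k-\varphi_{k-1})G(C).
\]
The summands depend on disjoint regions, so they are independent. Adding a point changes $X_C$
by at most $\varphi_k$. By Lemma \ref{conc},
\begin{align*}
\log Ee^{X_C}&\le-(\varphi_k-\varphi_{k-1})U(\lambda(k))+(1+o(1))\lambda(k)\varphi_k^2\\
&\le-(c(h)-o(1))\,h^2\kappa(\lambda(k))^2,\qquad
c(h):=\frac{1-e^{-h/2}}{4h}-\frac1{16}.
\end{align*}
The set $D_N$ has $O(N\lambda(N))$ expected points, so its term adds
$O(N\lambda(N)\varphi_N^2)=O(L^2)$ to $\log Ee^X$. By (\ref{sum}),
\[
\log P(\mathcal E)\le\log Ee^X\le-(c(h)-o(1))\,\Phi(n).
\]
As $c(h)\to1/16$ when $h\to0$, the bound follows. \qed

\head{Proof of Theorem \ref{plane}, lower bound.}

We will show that
\[
\log P_n\ge-(1/8+o(1))\,\Phi(n).
\]
We cut the square into tubes and give the lower part of each tube a red surplus. At every
level the surplus is just enough to offset what a down-set can gain there. Fix an even
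$M\ge30$, and put $h=M^{-2}$ and $\eps=22/M$. Implied constants may depend on $M$.

\medskip
STEP 1. We prescribe the counts. Let $T_q$ be the tube $qM\le i-j<(q+1)M$. It has $M/2$ cells
on each level. A cell $C\subseteq T_q$ of level $s$ is \emph{active} if $|q|M\le N$ and
$|s|\le N$. Write $\lambda_C=n|C|$, and note that $|i|+|j|=\max(|i+j|,|i-j|)$. There are
$O(L^2)$ active cells. The inactive cells have $|i|+|j|>N-M$, so their $\lambda_C$ add up to
$O(L^2)$.

For an active cell put $w_C=0$ if $|s|\le|q|M$, and otherwise
\[
w_C=-\operatorname{sgn}(s)\,(1+\eps)\bigl[U(\lambda(|s|-1))-U(\lambda(|s|))\bigr].
\]
In the second case (\ref{ratio}) gives, for large $n$,
\begin{equation}\label{w}
|w_C|=(1+\eps)(e^{h/2}-1+o(1))\,U(\lambda(|s|))\le h\,U(\lambda(|s|)).
\end{equation}
In particular $w_C=o(\lambda_C)$ uniformly. Place $\lfloor\lambda_C+w_C/2\rfloor$ red and
$\lfloor\lambda_C-w_C/2\rfloor$ blue points independently and uniformly in each active cell.
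For now, the inactive cells are empty and have $w_C=0$.

\medskip
STEP 2. We claim that, with probability $1-o(1)$, this configuration has deficiency $O(L^2)$.

Fix a tube $T_q$ with $|q|M\le N$. The sum of $w_C$ over its cells of level at most $s$
telescopes. It is nonnegative for every $s$, and it vanishes for $s\ge N$. For $|s|\le N$ put
$k=\max(|s|,|q|M)$ and $u=U(\lambda(k))$. Then the sum is at least
\begin{equation}\label{flux}
(1+\eps)\frac M2\bigl[u-U(\lambda(N))\bigr]\ge\Bigl(\frac M2+11\Bigr)u-O(L).
\end{equation}

Suppose that $|s|\le N-M$, and call a cell of $T_q$ \emph{near} if its level is in
$[s-M,s+M]$. There are at most $2M^2$ near cells. They are all active, and their $\lambda_C$
are within a factor $e^{1/M}$ of $\lambda(k)$. By (\ref{w}) and Lemma \ref{slow}, each has
$|w_C|\le2hu$. Hence
\begin{equation}\label{near}
\sum_{C\text{ near}}|w_C|\le4u.
\end{equation}
Let $R$ be a rectangle made of at most $(M+1)^2/4$ near cells. In the Poisson model, Lemma
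\ref{slow} shows that its mean deficiency is at most
\[
U\Bigl(\tfrac14(M+1)^2e^{1/M}\lambda(k)\Bigr)\le\Bigl(\frac M2+1\Bigr)u.
\]
Our configuration in $R$ can be obtained from the Poisson one by adding and deleting points in
each cell. The mean number of changes is at most
\[
\sum_{C\subseteq R}\bigl(|w_C|+2+2\sqrt{\lambda_C}\bigr)\le5u,
\]
since $\sqrt{\lambda(k)}=o(u)$. So $EG(R)\le(M/2+6)u$ in our configuration.

Now $G(R)$ is a function of $m=O(\lambda(k))$ independent points, and moving one of them
changes it by at most $1$. By the bounded differences inequality \cite{McD}, it exceeds its
mean by $u$ with probability at most $e^{-2u^2/m}$. Since $\lambda(k)\ge L$, (\ref{known})
bounds this by $\exp(-c(\log L)^{3/2})=o(L^{-2})$. There are $O(L^2)$ triples $(q,s,R)$.
Therefore, with probability $1-o(1)$, all of them satisfy
\begin{equation}\label{rect}
G(R)\le(M/2+7)\,u.
\end{equation}

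Assume this. In computing the deficiency, we need only consider the down-sets $D$ generated by
nonempty sets of blue points. Apply Lemma \ref{path} to such a $D$ and to $T_q$. The rounding
errors in the tube add up to $O(L)$. If $|s|\le N-M$, then (\ref{flux})--(\ref{rect}) give
\[
W(D\cap T_q)\ge\Bigl(\frac M2+11\Bigr)u-4u-\Bigl(\frac M2+7\Bigr)u-O(L)=-O(L).
\]
If $|s|>N-M$, the levels in $[s-M,s+M]$ hold only $O(L)$ points of the tube, and the $w_C$ on
the lower levels have a nonnegative sum. So again $W(D\cap T_q)\ge-O(L)$. Summing over the
$O(L)$ tubes proves the claim.

\medskip
STEP 3. We complete the matching. The red and blue totals $r$ and $b$ are both $n+O(L^2)$.
Choose a deterministic integer $v=O(L^2)$ that exceeds both $|r-b|$ and the bound in Step 2.
With probability $1-o(1)$, some matching leaves exactly $v$ blue points and $v+r-b$ red points
unmatched.

Put $J=N+M+1$. The cell $(-J,-J)$ lies below all the active cells, and the cell $(J,J)$ lies
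above them. Add $v$ red points to the first and $v+r-b$ blue points to the second. The
matching then extends to a perfect one. Both cells have $\lambda_C=\Theta(L^2/n)$, so these
counts cost $O(L^3)$.

\medskip
STEP 4. By (\ref{cost}), the two counts in an active cell together cost
$(1+o(1))w_C^2/(4\lambda_C)+O(L)$. At most $2k+M$ cells with $|s|=k$ have $w_C\ne0$, and each
of them has $\lambda_C\ge e^{-1/M}\lambda(k)$. Apply Lemma \ref{counts} with
$m=r+v=n+O(L^2)$. By (\ref{w}) and (\ref{sum}),
\begin{align*}
\log\frac1{P_m}&\le(1+o(1))\,\frac{e^{1/M}(1+\eps)^2(e^{h/2}-1)^2}4
\sum_{k=1}^N(2k+M)\,\kappa(\lambda(k))^2+O(L^3)\\
&=(c_M+o(1))\,\Phi(n),
\end{align*}
where $c_M\to1/8$ as $M\to\infty$. Finally, use this with $n-\lceil L^3\rceil$ in place of $n$.
The resulting $m$ satisfies $0\le n-m=O(L^3)$, and (\ref{super}) gives
$P_n\ge4^{-(n-m)}P_m$. Theorem \ref{plane} follows. \qed

\head{Higher dimensions, preliminaries.}

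From now on $d\ge3$. We use the Poisson model of intensity $n=t^d$ on all of $\R^d$. For a
bounded Borel set $A$ put
\[
e_t(A)=t^{1-d}EG(A),\qquad e^+(A)=\limsup_{t\to\infty}e_t(A),\qquad
e^-(A)=\liminf_{t\to\infty}e_t(A).
\]
The set function $e_t$ is monotone and subadditive, and $e_t(rA+x)=r^{d-1}e_{rt}(A)$. By Lemma
\ref{conc},
\begin{equation}\label{var}
\operatorname{Var}G(A)\ \text{ and }\ \operatorname{Var}W(A)\ \text{ are }\ O(t^d)=o(t^{2d-2}).
\end{equation}

We describe down-sets by their boundaries. Let $\one=(1,\dots,1)$ and $H=\one^\perp$, and
write points as $y+z\one$ with $y\in H$. Call $f:H\to\R$ \emph{admissible} if
\[
f(y')-f(y)\le\rho(y'-y),\qquad\rho(v):=\max_i(-v_i).
\]
This says exactly that $D_f=\{y+z\one:z\le f(y)\}$ is a down-set. Every closed down-set other
than $\emptyset$ and $\R^d$ has this form. Admissible functions are $1$-Lipschitz, and maxima
and minima of them are admissible. A function that satisfies the inequality on a subset of $H$
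has the admissible extension $\inf_{y'}[f(y')+\rho(y-y')]$.

An admissible affine function has the form $\ell(y)=\text{const}-\nu\cdot y$, with $\nu\ge0$
and $\sum\nu_i=1$. It is \emph{degenerate} if some $\nu_i=0$. Otherwise there is
$b(\ell)\in(0,1]$ such that
\[
\ell(y')-\ell(y)\le\rho(y'-y)-b(\ell)|y'-y|.
\]
For $B\subseteq H$ define the slabs
\[
A(B,f,\delta)=\{y+z\one:y\in B,\ |z-f(y)|\le\delta\},\qquad
K_{f,\delta}=K\cap A(H,f,\delta).
\]

\begin{Lem}\label{energy}
For every admissible $f$,
\[
S(f):=\lim_{\delta\downarrow0}e^+(K_{f,\delta})=\lim_{\delta\downarrow0}e^-(K_{f,\delta}).
\]
Moreover $S(f)>0$ for $f\equiv1/2$.
\end{Lem}

\begin{proof}
Both limits exist by monotonicity. Fix a unit cube $Q\subseteq H$. All cubes in $H$ will be
translated dilates of $Q$, and $c$ will denote constants depending only on $d$.

\medskip
STEP 1. If a bounded set $A$ projects into a compact set $B\subseteq H$, then
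\begin{equation}\label{shadow}
e^+(A)\le c|B|.
\end{equation}
To see this, take a cubic grid of mesh $\delta$. In each string of cubes in direction $\one$,
at most one cube meets both a given down-set and its complement. Let $J$ be the number of
strings that meet $A$. Then
\[
G(A)\le\sum_C|W(A\cap C)|+J\max_CG(A\cap C).
\]
By (\ref{known}) and (\ref{var}), $e^+(A)\le cJ\delta^{d-1}$. The centers of the cubes project
to a lattice in $H$ with mesh of order $\delta$. So $J\delta^{d-1}\le c|B|+o(1)$ as
$\delta\to0$, which proves (\ref{shadow}).

\medskip
STEP 2. We show how to glue locally optimal boundaries. Let $0<\alpha<1$, and let $f$ be
admissible. Take finitely many cubes $Q_k\subseteq H$ with disjoint interiors and sides $r_k$.
Suppose that $|f-\ell_k|\le\eps_kr_k$ on $Q_k$, where $\ell_k$ is admissible, affine and
nondegenerate, and $0<\eps_k\le\alpha b(\ell_k)/4$. Let $Q_k^\circ$ be the concentric cube of
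side $(1-\alpha)r_k$, and put
\[
A_k=A(Q_k,\ell_k,\eps_kr_k),\quad A_k'=A(Q_k,\ell_k,2r_k),\quad
A_k''=A(Q_k\setminus Q_k^\circ,\ell_k,2r_k).
\]
We claim that every bounded $A$ containing all the $A_k'$ satisfies
\begin{equation}\label{glue}
e_t(A)\ge\sum_k\bigl(e_t(A_k)-2e_t(A_k'')\bigr).
\end{equation}

Choose an admissible $f_k$ with $-W(D_{f_k}\cap A_k)=G(A_k)$. After truncating it, we may
assume $|f_k-\ell_k|\le\eps_kr_k$. For $y\in Q_k^\circ$ and $y'\in\partial Q_k$ we have
$b(\ell_k)|y-y'|\ge2\eps_kr_k$. So the values $f_k(y)$ and $f(y')$ satisfy the admissibility
inequality in both directions. As $\rho$ is additive along segments, the same holds for $y'$
outside $Q_k$.

Extending in one cube at a time, we get an admissible $g$ that equals $f_k$ on $Q_k^\circ$ and
equals $f$ outside the interiors of the $Q_k$. Since $|g-\ell_k|\le2r_k$ on $Q_k$, the sets
$D_g$ and $D_f$ agree outside $\bigcup A_k'$. Within $A_k'$,
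\[
-W(D_g\cap A_k')=-W(D_{f_k}\cap A_k')+W(D_{f_k}\cap A_k'')-W(D_g\cap A_k'').
\]
The first term on the right differs from $G(A_k)$ by the value of $W$ on a fixed set. The
second is at least $-G(A_k'')$. The third has the same bound with the colors exchanged. Fixed
sets have $EW=0$, so (\ref{glue}) follows from $G(A)\ge-W(D_g\cap A)$.

\medskip
STEP 3. For an admissible affine $\ell$ put
$\sigma^\pm(\ell)=\lim_{\eps\downarrow0}e^\pm(A(Q,\ell,\eps))$. We claim that
$\sigma^+(\ell)=\sigma^-(\ell)$, and that this common value $\sigma(\ell)$ is zero when $\ell$
is degenerate.

Suppose $\nu_i=0$. Use a grid of boxes with side $\sqrt\eps$ in direction $i$ and side $\eps$
in the other directions. Each box has volume $v=\eps^{d-1/2}$, and those meeting
$A(Q,\ell,\eps)$ have total volume at most $c\eps$. By subadditivity and (\ref{known}),
\[
e^+(A(Q,\ell,\eps))\le c\,(\eps/v)\,v^{1-1/d}=c\,\eps^{1/(2d)}\to0.
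\]

If $\ell$ is nondegenerate, put $\eps=\alpha b(\ell)/4$. Apply (\ref{glue}) with $f=\ell$ and
$A=A(Q,\ell,\delta)$, using $\lfloor t/s\rfloor^{d-1}$ cubes of side $s/t$ in $Q$. Letting
$t\to\infty$ with $s$ fixed, we get
\[
e^-(A(Q,\ell,\delta))\ge e_s(A(Q,\ell,\eps))-2e_s(A(Q\setminus Q^\circ,\ell,2)).
\]
By (\ref{shadow}), the upper limit of the right side as $s\to\infty$ is at least
$\sigma^+(\ell)-c\alpha$. Now let $\delta,\alpha\to0$.

\medskip
STEP 4. Let $f$ be any admissible function, let $B$ be the projection of $K$ to $H$, and fix
$\alpha,\delta\in(0,1)$. At almost every $y\in B$ the function $f$ has a tangent affine
function $\ell_y$, which is admissible. On the set where the graph of $f$ lies in a given facet
of $K$, the graph of $\ell_y$ is almost everywhere the hyperplane of that facet, and so
$\ell_y$ is degenerate. Thus almost every $y\in B$ is of one of three kinds:
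\begin{enumerate}
\item[1)] $y+f(y)\one\notin K$;
\item[2)] $y+f(y)\one\in K$, and $\ell_y$ is degenerate;
\item[3)] $y+f(y)\one$ is interior to $K$, and $\ell_y$ is nondegenerate.
\end{enumerate}
Choose $\eps_y\in(0,1)$ with $e^+(A(Q,\ell_y,2\eps_y))\le\sigma(\ell_y)+\alpha$. In case 3,
require also that $\eps_y\le\alpha b(\ell_y)/4$. On every sufficiently small cube $Q'$ with
center $y$ and side $r$ we have $|f-\ell_y|\le\eps_yr$. Moreover $A(Q',\ell_y,2r)$ misses $K$
in case 1, and lies in $K_{f,\delta}$ in case 3.

By Vitali's covering theorem, finitely many disjoint cubes $Q_k\subseteq B$ of this sort cover
all of $B$ except a set of measure at most $\alpha$. Let $\ell_k,\eps_k,r_k$ be their data, and
let $\Sigma$ be the sum of $\sigma(\ell_k)|Q_k|$ over the cubes of the third kind. By
(\ref{glue}), (\ref{shadow}) and Step 3,
\[
e^-(K_{f,\delta})\ge\Sigma-c\alpha.
\]
If $\delta'\le\min_k\eps_kr_k$, the part of $K_{f,\delta'}$ over $Q_k$ lies in
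$A(Q_k,\ell_k,2\eps_kr_k)$. Subadditivity, with (\ref{shadow}) for the uncovered part, gives
\[
e^+(K_{f,\delta'})\le\Sigma+c\alpha.
\]
As $\alpha$ and $\delta$ are arbitrary, the two limits in the lemma agree.

Finally let $f\equiv1/2$. In the cubic grid of mesh $1/t$, take the level nearest to the graph
of $f$. For large $t$, at least $c't^{d-1}$ of its cubes lie in $K_{f,\delta}$, where $c'>0$
does not depend on $\delta$. Applying (\ref{level}) to the points of $K_{f,\delta}$ gives
$S(f)\ge c'U(1)>0$.
\end{proof}

We can now define the constant in Theorem \ref{space}. With $\|\cdot\|$ the norm of $L^2(K)$,
put
\begin{equation}\label{gamma}
\gamma_d=\sup\Bigl\{\sum_{j=1}^ka_jS(f_j)-\Bigl\|a_0+\sum_{j=1}^ka_j1_{D_{f_j}}\Bigr\|^2\Bigr\}.
\end{equation}
The supremum is over all $k$, all admissible $f_1,\dots,f_k$, all $a_0\in\R$ and all
$a_1,\dots,a_k\ge0$. The choice $k=1$, $f_1\equiv1/2$, $a_0=0$ and $a_1$ small shows that
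$\gamma_d>0$. Finiteness will be proved along with the lower bound.

\head{Proof of Theorem \ref{space}, upper bound.}

We show that
\begin{equation}\label{upper}
\liminf_{n\to\infty}\,t^{2-d}\log(1/P_n^*)\ge\gamma_d,\qquad t=n^{1/d}.
\end{equation}
By (\ref{depois}), the same then holds for $P_n$.

Let $f$ be admissible and $\delta>0$. For any down-set $D$, the set
$D_{f-\delta}\cup(D\cap D_{f+\delta})$ is again a down-set. So if a perfect matching exists,
then almost surely $W(K\cap D_{f-\delta})\ge G(K_{f,\delta})$. Equivalently,
\[
W(K\cap D_f)\ge Z:=G(K_{f,\delta})+W(D_f\cap K_{f,\delta}).
\]
Lemma \ref{energy} gives $EZ\ge(S(f)-o(1))t^{d-1}$. The variable $Z$ depends on a region with
at most $c\delta t^d$ expected points, and adding a point changes it by at most $2$. Apply
Lemma \ref{conc} to $-\theta Z/t$. For fixed $\theta,\alpha>0$ this yields
\[
P\bigl(Z<(S(f)-\alpha)t^{d-1}\bigr)\le
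\exp\bigl(-(\theta\alpha-2c\delta\theta^2-o(1))\,t^{d-2}\bigr).
\]
Taking $\theta$ large and then $\delta$ small makes the coefficient of $t^{d-2}$ as large as we
wish.

Now fix $f_j$ and $a_j$ as in (\ref{gamma}). Outside events of the kind just bounded, a perfect
matching forces
\[
W(K)=0,\qquad W(K\cap D_{f_j})\ge(S(f_j)-\alpha)t^{d-1}\quad(1\le j\le k).
\]
Put $\varphi=a_0+\sum a_j1_{D_{f_j}}$. These conditions imply
$\int_K\varphi\,dW\ge t^{d-1}\sum_{j\ge1}a_j(S(f_j)-\alpha)$. On the other hand,
\[
\log E\exp\Bigl(\frac1t\int_K\varphi\,dW\Bigr)=2t^d\int_K\bigl(\cosh(\varphi/t)-1\bigr)
=(\|\varphi\|^2+o(1))\,t^{d-2}.
\]
By Markov's inequality, the left side of (\ref{upper}) is at least
$\sum_{j\ge1}a_j(S(f_j)-\alpha)-\|\varphi\|^2$. Let $\alpha\to0$ and take the supremum. \qed

\head{Proof of Theorem \ref{space}, lower bound.}

We first show that a nearly perfect matching can be made perfect at little cost. Let
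$P_n(\alpha)$ be the probability that $n$ red and $n$ blue uniform points have deficiency at
most $\alpha n^{1-1/d}$.

\begin{Lem}\label{absorb}
For every $\eps>0$ there is $C_\eps$ such that, for all $\alpha>0$,
\[
\limsup_{n\to\infty}\frac{\log(1/P_n)}{n^{1-2/d}}\le
\limsup_{n\to\infty}\frac{\log(1/P_n(\alpha))}{n^{1-2/d}}+\eps+C_\eps\alpha^2.
\]
\end{Lem}

\begin{proof}
Use the cells $C_i$, $i\in\Z^d$, with $h=1$, and write $\lambda_i=n|C_i|$. Let $K_J$ be the
cube formed by the cells with $\max_k|i_k|\le J$. A cell outside $K_J$ is \emph{active} if
$\lambda_i\ge1$. There are $O(L^d)$ active cells, and the $\lambda_i$ of the other cells
outside $K_J$ add up to $O(L^d)$. Since $1-2/d>0$, summing geometric series gives
\begin{equation}\label{tails}
\sum_{\text{active}}\lambda_i^{1-2/d}\le\eta_Jn^{1-2/d},\qquad
\sum_{\text{active}}\lambda_i^{1-1/d}\le\eta_Jn^{1-1/d},
\end{equation}
where $\eta_J\to0$ as $J\to\infty$.

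Put $\lfloor\lambda_i\rfloor$ points of each color in each active cell. Their mean deficiency
is at most $U(\lambda_i)+O(\sqrt{\lambda_i})$. By (\ref{known}) and Markov's inequality, with
probability at least $1/2$ they have a matching that leaves exactly $u_i$ points of each color
unmatched. Here
\[
u_i=\min\bigl(\lfloor\lambda_i\rfloor,\lfloor c\lambda_i^{1-1/d}\rfloor\bigr),
\]
and $c$ is a large constant. To match the leftover points, add $u_i$ red points to the cell
with index $(-|i_k|-1)_k$ and $u_i$ blue points to the cell with index $(|i_k|+1)_k$. These
two cells lie entirely below and entirely above $C_i$, respectively. They are outside $K_J$,
and each has mean $e^{-d}\lambda_i$. No cell receives points from more than $2^d$ others.

Next let $u_*=\lfloor\alpha n^{1-1/d}\rfloor$. Add $u_*$ red points to the cell $-(J+1)\one$
and $u_*$ blue points to the cell $(J+1)\one$. Finally, put
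\[
n_0=n-u_*-\sum_{\text{active}}(\lfloor\lambda_i\rfloor+u_i)
\]
points of each color uniformly in $K_J$. Each color now has $n$ points. If the points in $K_J$
have deficiency at most $u_*$, they can be matched perfectly together with the $2u_*$ points
just added. So the whole configuration has a perfect matching with probability at least
$2^{-O(L^d)}P_{n_0}(\alpha)$.

It remains to add up the costs, using (\ref{cost}). Apart from the two batches of $u_*$ points,
each count in an active cell is within $O(\lambda_i^{1-1/d})$ of $\lambda_i$. An inactive cell
that receives points costs $O(1)$. Also
\[
\bigl|n_0-n|K_J|\bigr|\le(\alpha+c\eta_J+o(1))\,n^{1-1/d}.
\]
By (\ref{tails}), for large $J$ the total cost is at most
$(c'\eta_J+c_J\alpha^2+o(1))\,n^{1-2/d}$, where $c'$ depends only on $d$. Choose $J$ with
$c'\eta_J\le\eps$. Since $n_0\le n$ and $n_0\to\infty$, Lemma \ref{counts} gives the result.
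\end{proof}

For large $\alpha$, (\ref{known}) gives $P_n(\alpha)\ge1/2$. So Lemma \ref{absorb} shows that
$\log(1/P_n)=O(n^{1-2/d})$, and the upper bound then shows that $\gamma_d<\infty$. By the same
lemma, the theorem will follow once we prove that, for every $\alpha>0$,
\begin{equation}\label{goal}
\log(1/P_n(4\alpha))\le(\gamma_d+o(1))\,t^{d-2}.
\end{equation}

\medskip
STEP 1. There is $w\in L^2(K)$ with
\begin{equation}\label{profile}
\tfrac14\|w\|^2\le\gamma_d,\qquad\int_Kw=0,\qquad
\int_{K\cap D_f}w\ge S(f)\ \text{ for all admissible }f.
\end{equation}
Indeed, first keep only finitely many $f$. Minimizing $\frac14\|w\|^2$ under the linear
constraints is then a finite-dimensional convex quadratic program. Since
\[
\min_w\bigl(\tfrac14\|w\|^2-\langle w,\varphi\rangle\bigr)=-\|\varphi\|^2,
\]
its dual is (\ref{gamma}) restricted to these $f$. The dual value is at most
$\gamma_d<\infty$, so the program is feasible and has the same value. The ball
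$\frac14\|w\|^2\le\gamma_d$ is weakly compact and the constraints are weakly closed. Hence one
$w$ satisfies all of them.

\medskip
STEP 2. In the Poisson model, with probability $1-o(1)$, every down-set $D$ satisfies
\begin{equation}\label{uniform}
-t^{1-d}W(K\cap D)\le\int_{K\cap D}w+2\alpha+o(1).
\end{equation}
To prove this, choose for each admissible $f$ a number $\delta=\delta(f)>0$ such that
\[
e^+(K_{f,\delta})\le S(f)+\alpha,\qquad\int_{K_{f,\delta}}|w|\le\alpha.
\]
The first requirement can be met by Lemma \ref{energy}. The admissible functions with
$|f|\le2$ are compact under locally uniform convergence, and $K$ lies in the region
$0\le z\le1$. So there are finitely many $f$ such that every down-set $D$ satisfies, for one of
them,
\[
K\cap D_{f-\delta}\subseteq K\cap D\subseteq K\cap D_{f+\delta}.
\]
For this $f$,
\[
-W(K\cap D)\le-W(K\cap D_{f-\delta})+G(K_{f,\delta}).
\]
By (\ref{var}), with probability $1-o(1)$ the right side is at most
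$(S(f)+\alpha+o(1))t^{d-1}$ for each of the finitely many $f$. By (\ref{profile}),
$\int_{K\cap D}w\ge S(f)-\alpha$. This proves (\ref{uniform}).

\medskip
STEP 3. We tilt the two samples. Let $\bar w$ be obtained by averaging $w$ over the cubes of a
grid so fine that $\int_K|w-\bar w|\le\alpha$. Then $\bar w$ is bounded, has integral zero, and
satisfies $\|\bar w\|\le\|w\|$. Change the red intensity in $K$ to $t^d(1+\bar w/(2t))$ and the
blue intensity to $t^d(1-\bar w/(2t))$, by adding points and by thinning.

The added points and the deleted points of each color form Poisson processes, whose
intensities are $t^{d-1}$ times fixed bounded functions. Each of them obeys the law of large
numbers uniformly over down-sets. This is because, in a grid of mesh $1/k$, any down-set lies
between two unions of cubes whose volumes differ by at most $d/k$. So the tilt increases
$t^{1-d}W(K\cap D)$ by $\int_{K\cap D}\bar w+o(1)$, in probability and uniformly in $D$. By
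(\ref{uniform}), the tilted deficiency is at most $(3\alpha+o(1))t^{d-1}$ with probability
$1-o(1)$.

Let $\widetilde P$ be the law of $n$ red and $n$ blue independent points with densities
$1+\bar w/(2t)$ and $1-\bar w/(2t)$. It can be coupled with the tilted Poisson model so that
the two differ by $O(\sqrt n)=o(t^{d-1})$ points on average. So the event
$\mathcal E=\{G\le4\alpha t^{d-1}\}$ has $\widetilde P(\mathcal E)\to1$. The relative entropy
of $\widetilde P$ with respect to the uniform law is
\[
\mathcal H=n\int_K\sum_\pm\Bigl(1\pm\frac{\bar w}{2t}\Bigr)\log\Bigl(1\pm\frac{\bar w}{2t}\Bigr)
=\bigl(\tfrac14\|\bar w\|^2+o(1)\bigr)\,t^{d-2}.
\]
The standard entropy inequality
$\log(1/P(\mathcal E))\le(\mathcal H+\log2)/\widetilde P(\mathcal E)$ now gives (\ref{goal}),
and Theorem \ref{space} is proved. \qed

\end{document}
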